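\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newenvironment{poc}{\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\title{Infinite Schnyder Woods by Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Addario-Berry, Hogan, Michel and Scott proved, by a detailed analysis of a peeling process, that the uniform infinite half-planar triangulation carries exactly one maximal Schnyder wood. We give a short deterministic proof that applies to every one-ended triangulation, with finite or infinite boundary. A separate argument shows that the maximal Schnyder wood depends continuously on the triangulation, which confirms their conjecture on local limits.
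\end{abstract}

\section{Introduction}

This paper concerns Schnyder woods of infinite triangulations, and in particular of two random ones. Write $\cT_n^m$ for the set of rooted simple triangulations with $m+2$ boundary vertices and $n$ interior vertices. As $n\to\infty$, a uniform element of $\cT_n^m$ converges locally to the \emph{uniform infinite planar triangulation} (UIPT) of the $(m+2)$-gon \cite{Angel03,AS}. Letting $m\to\infty$ afterwards gives the \emph{uniform infinite half-planar triangulation} (UIHPT) \cite{Angel05}. Both limits are almost surely locally finite and one-ended.

A \emph{Schnyder wood} gives each edge of a triangulation a direction and one of three colours, subject to a local rule at each vertex. Schnyder \cite{Sch89,Sch90} showed that all finite triangulations have one. The Schnyder woods of a finite triangulation form a distributive lattice \cite{Brehm,Felsner,OdM}, whose top element is the only wood with no anticlockwise directed cycle.

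Addario-Berry, Hogan, Michel and Scott \cite{AHMS} extended these notions to infinite triangulations. They call a Schnyder wood \emph{maximal} if it has neither an anticlockwise directed cycle nor a two-ended directed path with the boundary on its right. Their main theorem is that the UIHPT almost surely has exactly one such wood, and they prove the same for all infinite triangulations with finite boundary. On the UIHPT, they compute the drift of a peeling process and show that processes started far to the left eventually agree. They then assemble the wood from infinitely many strips, and deduce maximality from the structure of its monochromatic trees. They ask whether an arbitrary half-plane triangulation has a Schnyder wood at all.

We prove both of their results, and answer this question, by a single argument with no peeling and no probability. As in \cite{AHMS}, infinite triangulations are simple, locally finite and one-ended.

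\begin{theorem}\label{thm:main}
Every triangulation of a polygon or of the half-plane has exactly one maximal Schnyder wood. In particular, this holds almost surely for the UIPT and for the UIHPT.
\end{theorem}

The proof runs as follows. By Schnyder's theorem and compactness, the Schnyder woods of a triangulation form a non-empty compact set. We list the triangles so that each is entered from an earlier face across some edge, and greedily choose a wood in which these edges run clockwise around the triangles they lead into. If the result were not maximal, then reversing an offending cycle or path would improve one of the greedy choices and preserve all earlier ones. It makes no difference whether we reverse finitely or infinitely many edges.

It is also shown in \cite{AHMS} that the maximal wood of the UIPT is the limit of the maximal woods of finite uniform triangulations, and the corresponding statement for the UIHPT is posed there as a conjecture. Both follow from our second theorem, which is not needed for the first. Let $S(T)$ denote the maximal Schnyder wood of $T$.

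\begin{theorem}\label{thm:continuous}
The map $T\mapsto (T,S(T))$ is continuous in the local topology.
\end{theorem}

\begin{corollary}\label{cor:limit}
Let $T_n^m$ be uniform on $\cT_n^m$. As $n\to\infty$, the pair $(T_n^m,S(T_n^m))$ converges weakly to the UIPT of the $(m+2)$-gon with its maximal Schnyder wood. As $m\to\infty$, this limit converges weakly to the UIHPT with its maximal Schnyder wood.
\end{corollary}

The construction in \cite{AHMS} additionally yields a description of the monochromatic trees in the UIHPT, which we do not reprove. By uniqueness, it applies to the wood obtained here.

\subsection{Outline}

Section~\ref{sec:prelim} gives the definitions and states Schnyder's existence theorem, the only result about Schnyder woods that we assume. Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:limits} proves Theorem~\ref{thm:continuous} and Corollary~\ref{cor:limit}.

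\subsection{Acknowledgements}

Several ingredients come from earlier work. Reversing a cycle and shifting the colours inside it is the basic operation of the finite theory of Ossona de Mendez \cite{OdM} and Brehm \cite{Brehm}. Our greedy choice is a lexicographic substitute for maximising the face potentials of Propp \cite{Propp} and Felsner \cite{Felsner}, and our use of compactness is of the kind made standard by de Bruijn and Erd\H{o}s \cite{dBE}. The uniqueness argument is the usual one, as adapted to infinite triangulations in \cite[Section~3]{AHMS}.

In Section~\ref{sec:limits}, the use of leftmost walks to certify maximality is taken from \cite[Section~4]{AHMS}. The facts about these walks in Lemma~\ref{lem:short} are essentially due to Addario-Berry and Albenque \cite[Section~7]{ABA}, who work through the bijection of Poulalhon and Schaeffer \cite{PS}. We prove them directly.

\section{Preliminaries}\label{sec:prelim}

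\subsection{Triangulations}\label{ssec:triangulations}

A \emph{triangulation} $T$ is a simple, locally finite, $2$-connected plane graph, either finite or one-ended, in which every face apart from a distinguished \emph{exterior face} has three sides. We call the non-exterior faces \emph{triangles}. The \emph{boundary} of $T$ is that of the exterior face. It is a cycle if $T$ triangulates a polygon, and a two-ended path if $T$ triangulates the half-plane. One boundary edge $(v_r,v_y)$, directed with the exterior face on its right, is the \emph{root edge}. Vertices other than $v_r$ and $v_y$ are called \emph{ordinary}.

We use the standard drawing in which the exterior face is the complement of a closed disc $D$. If $T$ is finite, its triangles tile $D$. If $T$ is infinite, they tile $D\setminus\{\omega\}$ and accumulate only at the point $\omega$, which represents the end of $T$. This point lies in the interior of $D$ for a polygon, and on $\partial D$ for the half-plane.

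Let $f_0$ be the exterior face, let $e_1$ be the root edge, and let $f_1$ be the triangle incident with $e_1$. A breadth-first search from $f_1$ lists all the triangles as $f_1,f_2,\dots$ so that each $f_i$ with $i\ge2$ shares an edge $e_i$ with an earlier triangle. We fix such a list. Thus
\begin{equation}\label{eq:list}
\text{for each $i\ge1$, the two faces at $e_i$ are $f_i$ and some $f_j$ with $j<i$.}
\end{equation}

\subsection{Schnyder woods}\label{ssec:woods}

To treat boundary and interior vertices alike, attach to each ordinary boundary vertex a \emph{stub}: an outgoing blue half-edge pointing into the exterior face. A \emph{Schnyder wood} of $T$ assigns to each edge a direction and a colour, blue, yellow or red, so that the following conditions hold.
\begin{itemize}
\item \textbf{Root condition.} All edges at $v_y$ are incoming and yellow. All edges at $v_r$, except the root edge, are incoming and red.
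\item \textbf{Schnyder condition.} Anticlockwise around each ordinary vertex, counting its stub if it has one, we see
\[
\text{blue out},\ (\text{yellow in})^*,\ \text{red out},\ (\text{blue in})^*,\ \text{yellow out},\ (\text{red in})^*,
\]
where $*$ denotes zero or more edges.
\end{itemize}
At a vertex with a stub, the second condition is exactly the Schnyder boundary condition of \cite{AHMS}, so the two definitions agree.

Identify blue, yellow and red with $0$, $1$ and $2$ modulo $3$, and write $c(e)$ for the colour of $e$. For an edge or stub $e$ at $v$, let $o_v(e)$ be $1$ if $e$ is outgoing at $v$ and $0$ otherwise. The Schnyder condition says precisely that $v$ has outdegree $3$, counting any stub, and that
\begin{equation}\label{eq:rule}
c(e')-c(e)\equiv o_v(e)+o_v(e') \pmod 3
\end{equation}
whenever $e'$ immediately follows $e$ anticlockwise around $v$.

\begin{theorem}[Schnyder \cite{Sch89,Sch90}]\label{thm:schnyder}
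Consider a finite triangulation whose boundary vertices are $v_r,v_y,v_b$, in anticlockwise order. Its non-boundary edges can be directed and coloured so that the Schnyder condition holds at every interior vertex, and the non-boundary edges at $v_r$, $v_y$ and $v_b$ are incoming and respectively red, yellow and blue.
\end{theorem}

It follows that every finite triangulation $T$ has a Schnyder wood. Indeed, form $T^+$ by joining a new vertex $v_b$ to all boundary vertices of $T$, so that the new boundary is $v_rv_yv_b$. Apply Theorem~\ref{thm:schnyder} to $T^+$, direct the root edge towards $v_y$, and colour it yellow. The blue edges into $v_b$ serve as the stubs of $T$.

\section{Schnyder woods of infinite triangulations}\label{sec:main}

Throughout this section, $T$ is an arbitrary triangulation.

\subsection{Maximality and uniqueness}\label{ssec:maximal}

A \emph{circuit} of a Schnyder wood is a directed cycle or a two-ended directed path. Both ends of such a path converge to $\omega$. Hence every circuit $C$, with $\omega$ added if necessary, is a Jordan curve in $D$, and has a bounded \emph{inside} and an unbounded \emph{outside}. The exterior face and all stubs are outside, and no boundary vertex is inside. An edge lies on $C$ if and only if exactly one of its two faces is inside. By the root condition, no circuit passes through $v_y$ or $v_r$, so both of these vertices are outside.

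A circuit is \emph{anticlockwise} if its inside is on its left, or equivalently if the exterior face is on its right. The infinite anticlockwise circuits are the \emph{right-directed paths} of \cite{AHMS}. So a Schnyder wood is \emph{maximal} exactly when it has no anticlockwise circuit.

\begin{lemma}\label{lem:unique}
$T$ has at most one maximal Schnyder wood.
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be maximal, and let $H$ consist of the edges that they direct differently, directed as in $S$. Each vertex has the same outdegree in $S$ and $S'$, so its indegree and outdegree in $H$ are equal. Any edge of $H$ therefore extends to a two-way infinite directed walk in $H$, which either contains a directed cycle or is a two-ended path. This gives a circuit of $S$ whose reverse is a circuit of $S'$. One of the two is anticlockwise, a contradiction. So $H$ is empty.

The colours of $S$ and $S'$ agree on all edges at $v_r$ and $v_y$. By \eqref{eq:rule}, if they agree on one edge at an ordinary vertex, then they agree on all edges there. As $T$ is connected, $S=S'$.
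\end{proof}

\subsection{Existence of a maximal Schnyder wood}

Each edge can be directed and coloured in six ways. We give the set of all such assignments on $T$ the product topology, in which it is compact.

\begin{lemma}\label{lem:compact}
The Schnyder woods of $T$ form a non-empty compact set.
\end{lemma}

\begin{proof}
The condition at a vertex involves finitely many edges, so it defines a closed set of assignments. By compactness, it is enough to satisfy the conditions at any finite set $U$ of vertices.

Choose $n\ge1$ so that $f_1,\dots,f_n$ include all triangles incident with $U$, and let $H_n$ be the union of their boundaries. Each of these triangles after the first shares an edge with an earlier one. Hence $H_n$ is $2$-connected, and its faces are bounded by cycles. In each bounded face of $H_n$ other than $f_1,\dots,f_n$, insert a new vertex joined to all vertices of that face. This gives a finite triangulation $T^{(n)}$ with the same root edge as $T$.

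Every corner of $T$ at a vertex $v\in U$ belongs to one of $f_0,\dots,f_n$, and $f_0$ lies in the unbounded face of $H_n$. So $v$ has the same edges and stub, in the same cyclic order, in $T^{(n)}$ as in $T$. Take a Schnyder wood of $T^{(n)}$, restrict it to $H_n$, and extend it arbitrarily to $T$. The result satisfies the conditions at $U$.
\end{proof}

\begin{lemma}\label{lem:reverse}
Let $C$ be an anticlockwise circuit of a Schnyder wood. Reverse $C$, subtract $1$ from the colour of every edge on $C$, and subtract $2$ from the colour of every edge inside $C$. The result is a Schnyder wood.
\end{lemma}

\begin{proof}
All outdegrees are preserved. Nothing changes at a vertex outside $C$, so the root condition still holds. At a vertex inside $C$, all colours change by the same amount, which preserves \eqref{eq:rule}. Now let $v$ be on $C$, and suppose that $C$ enters $v$ by the edge $a$ and leaves by $b$. In anticlockwise order around $v$, the changes are as follows.
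\[
\begin{array}{l|cccc}
 & b & \text{inside edges} & a & \text{outside edges and stub}\\ \hline
\text{change in } o_v & -1 & 0 & +1 & 0\\
\text{change in } c & -1 & -2 & -1 & 0
\end{array}
\]
For each consecutive pair $e,e'$, the two sides of \eqref{eq:rule} change by the same amount. This includes the case $\{e,e'\}=\{a,b\}$, in which neither side changes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Say that $e_i$ is \emph{good} in a Schnyder wood if it is directed with $f_i$ on its right. Let $\cW_0$ be the set of all Schnyder woods of $T$. For $i\ge1$, let $\cW_i$ be the set of woods in $\cW_{i-1}$ in which $e_i$ is good, unless there are none, in which case let $\cW_i=\cW_{i-1}$. Whether a wood belongs to $\cW_i$ depends only on how it directs $e_1,\dots,e_i$. By Lemma~\ref{lem:compact}, the sets $\cW_i$ are non-empty, compact and nested, so some wood $S$ belongs to all of them.

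Suppose that $S$ has an anticlockwise circuit $C$, and let $f_i$ be the first face in our list that is inside $C$. Then $i\ge1$. By \eqref{eq:list}, none of $e_1,\dots,e_{i-1}$ lies on $C$, while $e_i$ does. Since $f_i$ is on the left of $C$, the edge $e_i$ is not good in $S$.

Use Lemma~\ref{lem:reverse} to reverse $C$. The new wood directs $e_1,\dots,e_{i-1}$ as $S$ does, so it belongs to $\cW_{i-1}$, and $e_i$ is good in it. By definition, $e_i$ is then good in every member of $\cW_i$, contradicting $S\in\cW_i$. Hence $S$ is maximal, and it is unique by Lemma~\ref{lem:unique}.
\end{proof}

\section{Limits of maximal Schnyder woods}\label{sec:limits}

The \emph{ball of radius $\rho$} in a triangulation is the rooted map formed by the triangles that have a vertex within distance $\rho$ of $v_r$. We have $T_n\to T$ in the \emph{local topology} if, for each $\rho$, the balls of radius $\rho$ in $T_n$ and $T$ are isomorphic for all large $n$. For triangulations with Schnyder woods, the isomorphisms must also preserve directions and colours.

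The obstacle to Theorem~\ref{thm:continuous} is that a right-directed path cannot be recognised within a finite ball, so one might appear in a limit of maximal woods. We overcome this by replacing maximality with a quantitative property that passes to limits.

\subsection{Leftmost walks}

A directed walk \emph{turns leftmost} at a vertex if it leaves by the first outgoing edge or stub clockwise from the edge by which it arrived. All other outgoing edges at that vertex are then on its right. The \emph{leftmost walk} $L(e)$ starts with the edge $e$ and always turns leftmost. It stops when it reaches $v_y$ or would have to take a stub.

Call a Schnyder wood \emph{short} if, for every edge $e$ with tail $u$, the walk $L(e)$ has length at most $3\,d(u,v_y)$, where $d$ is the undirected graph distance.

\begin{lemma}\label{lem:trap}
Every short Schnyder wood is maximal.
\end{lemma}

\begin{proof}
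Suppose that $C$ is an anticlockwise circuit, and that a leftmost walk arrives at $v$ by an edge on or inside $C$. If $v$ is inside $C$, then $v$ is an interior vertex, and the walk continues by an inside edge. If $v$ is on $C$, then turning clockwise from the arrival edge we meet only inside edges until we reach the outgoing edge of $C$. In both cases the walk continues by an edge on or inside $C$. So $L(e)$ is infinite for each edge $e$ of $C$, and the wood is not short.
\end{proof}

\begin{lemma}\label{lem:short}
If $T$ is finite, then $S(T)$ is short.
\end{lemma}

\begin{proof}
We work in the triangulation $T^+$ of Section~\ref{ssec:woods}. Extend the orientation of $S(T)$ by turning each stub into an edge to $v_b$, and directing the two remaining edges from $v_b$ to $v_r$ and $v_y$. The vertices $v_b,v_r,v_y$ have outdegrees $2,1,0$ and lie on no directed cycle. All other vertices have outdegree $3$, and every directed cycle is clockwise. Passing to $T^+$ can only extend leftmost walks and decrease distances, so it suffices to prove the bound there.

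By Euler's formula, a cycle $Z$ of length $k$ with $n$ vertices inside has $3n+k-3$ edges inside. Exactly $3n$ of these have their tail inside $Z$, so
\begin{equation}\label{eq:euler}
\text{exactly $k-3$ edges inside $Z$ have their tail on $Z$.}
\end{equation}

\begin{claim}\label{clm:cycle}
No directed cycle turns leftmost at all but at most two of its vertices.
\end{claim}

\begin{poc}
A directed cycle has its inside on its right, so each leftmost turn contributes two edges to the count in \eqref{eq:euler}. A cycle of length $k$ as in the claim would give $2(k-2)\le k-3$, which is false for $k\ge3$.
\end{poc}

In particular, no leftmost walk repeats a vertex. So each $L(e)$ is a path ending at $v_y$, and we write $\ell(e)$ for its length.

\begin{claim}\label{clm:length}
If distinct edges $e$ and $e'$ have the same tail $u$, then $|\ell(e)-\ell(e')|\le2$.
\end{claim}

\begin{poc}
Let $w$ be the first vertex of $L(e)$ after $u$ that lies on $L(e')$. The parts of the two paths from $u$ to $w$ form a cycle $Z$. Name them $P$ and $Q$ so that the inside of $Z$ is on the left of $P$ and on the right of $Q$, and let their lengths be $p$ and $q$. The inside edges at $w$ are those met when turning clockwise from the last edge of $P$ to the last edge of $Q$.

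Suppose that one of these edges is outgoing at $w$. Then the leftmost walk extending $P$ leaves $w$ by an inside edge. As $v_y$ is not inside $Z$, the walk meets $Z$ again, first at $x$, say. Since the walk is a path, $x$ is not on $P$, so it is an intermediate vertex of $Q$. Following this walk from $w$ to $x$, and then $Q$ from $x$ to $w$, gives a directed cycle that turns leftmost except possibly at $w$ and $x$. This contradicts Claim~\ref{clm:cycle}.

Thus no inside edge has tail $w$. It follows that the two walks coincide from $w$ onwards, so $|\ell(e)-\ell(e')|=|p-q|$.

We now count the edges in \eqref{eq:euler} by their tails. There are none at $w$ or at the intermediate vertices of $P$, and there are $s\in\{0,1\}$ at $u$. Each intermediate vertex of $Q$ contributes its outdegree minus one. This is $2$, except that $v_b$ would contribute $1$ and $v_r$ would contribute $0$. Hence
\[
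p+q-3=s+2(q-1)-t \qquad\text{for some } t\in\{0,1,2,3\},
\]
and so $p-q=1+s-t$ lies between $-2$ and $2$.
\end{poc}

Let $h(u)$ be the largest value of $\ell(e)$ over edges $e$ with tail $u$, and set $h(v_y)=0$. If $e$ is directed from $u$ to $v$, then removing $e$ from $L(e)$ leaves a leftmost walk from $v$, which is empty if $v=v_y$. By Claim~\ref{clm:length},
\[
h(u)-2\le\ell(e)\le h(u)\qquad\text{and}\qquad h(v)-2\le\ell(e)-1\le h(v).
\]
So $h$ differs by at most $3$ on adjacent vertices, and therefore $\ell(e)\le h(u)\le3\,d(u,v_y)$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:continuous}]
Let $T_n\to T$, and assume for now that every $S(T_n)$ is short. Each ball of $T$ can be directed and coloured in finitely many ways. So every subsequence has a further subsequence along which $(T_n,S(T_n))\to(T,S)$, for some assignment $S$ of directions and colours.

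The condition at a given vertex, and the bound on $L(e)$ for a given edge $e$, can each be checked in a finite ball. Hence $S$ is a short Schnyder wood. By Lemmas~\ref{lem:trap} and~\ref{lem:unique}, $S=S(T)$. We conclude that $S(T)$ is short, and that $(T_n,S(T_n))\to(T,S(T))$ along the whole sequence.

It remains to show that the assumption always holds. Every infinite triangulation $T$ is the local limit of the finite triangulations $T^{(n)}$ from the proof of Lemma~\ref{lem:compact}. Their maximal woods are short by Lemma~\ref{lem:short}, so the argument above shows that $S(T)$ is short. Thus all maximal Schnyder woods are short.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
The UIPT of the $(m+2)$-gon is by definition the weak local limit of $T_n^m$ as $n\to\infty$, and the UIHPT is the weak local limit of these UIPTs as $m\to\infty$. By Theorem~\ref{thm:continuous}, the continuous mapping theorem applies to each of the two limits.
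\end{proof}

\end{document}
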